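\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\D}{\Delta}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\smallsetminus}
\newcommand{\mm}{\mathrm{min/max}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Crit}{\operatorname{Crit}_{\mathrm{rel}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}

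\title[Morse inequalities on strata]{Morse inequalities on strata:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of \'Alvarez L\'opez and Calaza
about the minimum and maximum de~Rham complexes of a stratum with an adapted
metric: the discreteness of the spectrum, here with the optimal growth exponent,
and the Morse inequalities. The second theorem needs a correction. We prove it as
stated when there are no strata of codimension one or two, and give a
counterexample in each of these codimensions. When such strata are present, we
prove it under an equality of domains that the original proof takes for granted,
and we derive this equality from a condition on the gradient lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a possibly incomplete Riemannian manifold $M$, the exterior derivative has two
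distinguished closed extensions in $L^2\Omega(M)$. One is $d_{\min}$, the closure
of $d$ on the space $\Omega_0(M)$ of smooth forms with compact support. The other
is $d_{\max}$, defined on all $L^2$ forms whose distributional derivative is in
$L^2$. These are the minimum and maximum ideal boundary conditions (i.b.c.)\ of
\cite{BL}. Each has a Laplacian $\D_\mm$, Betti numbers $\beta^r_\mm$ and, if these
are finite, an Euler characteristic $\chi_\mm$.

Let $M$ be an $n$-dimensional stratum of a compact Thom--Mather stratification,
with an adapted metric $g$. Thus, near each point of $\ol M\sm M$, it is
quasi-isometric to the product of a Euclidean ball and a cone over a stratum of
lower dimension. We reprove the two main theorems of \'Alvarez L\'opez and Calaza
\cite{AC} in this setting. The first one is obtained in a sharper form.

\begin{thm}\label{t:spectrum}
Let $M$ be a stratum of dimension $n\ge1$ of a compact Thom--Mather
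stratification, with an adapted metric. Then:
\begin{itemize}
\item[(i)] the spectrum of $\D_\mm$ is discrete; and
\item[(ii)] its eigenvalues $\lambda_0\le\lambda_1\le\cdots$, counted with
multiplicity, satisfy $\liminf_k\lambda_k\,k^{-2/n}>0$.
\end{itemize}
\end{thm}

Part (i) goes back to Cheeger \cite{Ch80,Ch83}. Part (ii) is stated in
\cite[Theorem~1.1]{AC} with an unspecified positive exponent. The exponent $2/n$
is optimal, by the min-max principle applied to forms supported in a small ball of
$M$. Finer asymptotics are known for special metrics under a spectral Witt
condition \cite{HLV}.

The second theorem concerns rel-Morse functions. These are bounded smooth
functions $f$ on $M$, with bounded gradient and Hessian, that have a quadratic
normal form at each point of the metric completion where $|df|$ tends to zero. The
normal forms determine numbers $\nu^r_\mm$ (Section~\ref{ss:rel-Morse}).
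Theorem~1.2 of \cite{AC} asserts the Morse inequalities for every rel-Morse
function.

\emph{In that generality the assertion is false.} The function $f(y)=y$ on the
stratum $(0,1)$ of $[0,1]$ is rel-Morse with all $\nu^r_\mm=0$, whereas
$\beta^0_{\max}=1$. There is also a counterexample on a surface with two conical
points (Section~\ref{s:examples}). The faulty step is at the beginning of
\cite[Section~18.2]{AC}. There, the bounds on $df$ and $\Hess f$ are said to imply
that the Laplacian $\D_{s,\mm}$ of Witten's differential $d+s\,df\wedge$ has the
same domain as $\D_\mm$. We prove the following corrected statement, in which
codimensions are taken in $\ol M$.

\begin{thm}\label{t:Morse}
Let $f$ be a rel-Morse function on a stratum $M$ of a compact Thom--Mather
stratification, with an adapted metric for which $|\Hess f|$ is bounded. Suppose
that one of the following conditions holds:
\begin{itemize}
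\item[(a)] $\ol M$ has no stratum of codimension one or two;
\item[(b)] no integral curve of $\pm\nabla f$ accumulates in finite time at a
point of a stratum of codimension one or two; or
\item[(c)] $\DD(\D_{s,\mm})=\DD(\D_\mm)$ for some $s>0$.
\end{itemize}
Then
\begin{gather*}
\sum_{r=0}^k(-1)^{k-r}\beta^r_\mm\le\sum_{r=0}^k(-1)^{k-r}\nu^r_\mm
\qquad(k\ge0),\\
\chi_\mm=\sum_r(-1)^r\nu^r_\mm.
\end{gather*}
\end{thm}

We have (a)$\Rightarrow$(b)$\Rightarrow$(c); the second implication is proved in
Section~\ref{ss:cross}. Case (a) is the statement of \cite{AC} with no added
hypothesis on $f$ or $g$, and the two counterexamples show that neither
codimension can be allowed in it. Case (c) covers every situation in which the
original proof is valid. Condition (b) holds whenever $\nabla f$ is complete on
$M$. This is so for the functions on orbit spaces in \cite[Example~4.7]{AC},
because an equivariant flow preserves the orbit types.

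The method is still that of Witten \cite{Wi}. Its main step is now one elementary
inequality (Lemma~\ref{l:transfer}), which is applied three times. It takes the
place of the globalization results, trace estimates and wave equation arguments of
\cite[Sections~14--18]{AC}. It tolerates quasi-isometries, so the metric is never
modified. It also needs so little information about cones that the Dunkl harmonic
oscillator and the classification of domains in \cite[Sections~7, 8, 11
and~12]{AC} become unnecessary. We use the definitions of \cite{AC}, but none of
its analytic results.

Several ingredients come from earlier work. Separation of variables on a cone is
due to Cheeger, and its arrangement into complexes of length one and two is that
of \cite{AC}. Counting small eigenvalues by cutting off and rescaling model
eigenforms is a standard form of Witten's method \cite[Chapter~11]{CFKS},
\cite{Zh}. On stratified spaces it was carried out by Ludwig \cite{Lu} for radial
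Morse functions, and by Jayasinghe \cite{Ja} and Jayasinghe, Quan and Yu
\cite{JQY} for wedge metrics. These papers are the closest to our proof of
Theorem~\ref{t:Morse}; they construct the complex of small eigenvalues for other
classes of functions, using metrics of a prescribed form near the critical set.
Lemma~\ref{l:transfer} is a local version of the principle that spectral bounds
survive quasi-isometries when they are expressed in terms of $d$ alone
\cite{Do,Te}. The volume estimate in Appendix~\ref{a:flow} is of the kind used by
Aizenman \cite{Ai}, and the cut-off argument that follows it is classical.

It is well known that a boundary contributes to Witten's method even where
$df\ne0$ \cite{CL}, and the relevant boundary integral appears in
\cite[Section~6.5]{Ja}. However, we have not found the above correction in the
literature. The counterexamples also apply to \cite[Theorem~1.2]{ACF}, and the
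equality of domains is quoted in \cite{Al}.

\section{Plan of the proofs}

The differential $d$ does not involve the metric, and its domain is unchanged by
quasi-isometries. Neither is true of $d^*$. So we move only $d$ from one chart to
another. If a form is orthogonal to the eigenforms with eigenvalue $\le\Lambda$,
then it can be written as $da+a'$, with $a$ and $a'$ of size $\Lambda^{-1/2}$.
This identity survives a cut-off and a quasi-isometry, and it gives
Lemma~\ref{l:transfer}: the low eigenforms of one space detect the cut-offs of the
low eigenforms of another.

About the local models we need only a rough eigenvalue count and the dimension of
the kernel. Both follow from first order equations on the half line
(Section~\ref{s:cone}). Dilations give the dependence on Witten's parameter $s$
(Section~\ref{s:model}).

For Theorem~\ref{t:spectrum}, the lemma is applied from $M$ to the models, with
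$s=\sqrt\lambda$. For Theorem~\ref{t:Morse}, it is applied in both directions at
the rel-critical points, with $s\to\infty$. Conditions (a)--(c) are needed only to
show that the low eigenforms concentrate at those points. The geometric argument
for (a) and (b), which has no counterpart in \cite{AC}, is placed in
Appendix~\ref{a:flow}.

From now on, one of the two i.b.c.\ is fixed, and the subscript ``min/max'' is
omitted. Forms are real. The letter $C$ denotes positive constants, which may
change from line to line and do not depend on the forms or on the parameters
$s,\lambda,\Lambda,\epsilon,t$.

\section{Preliminaries on strata}

\subsection{Models and charts}\label{ss:charts}

See \cite{Ve} and \cite[Section~3]{AC} for Thom--Mather stratifications and
adapted metrics. By treating components separately, we can assume that all strata
have pure dimension. For a Riemannian manifold $(N,\tilde g)$, let $C(N)$ be
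$\R_+\times N$ with the metric $d\rho^2+\rho^2\tilde g$.

A \emph{model} is a finite Riemannian product $Y$ of lines $\R$ and cones $C(N)$,
where each \emph{link} $N$ is a stratum of a compact stratification with an
adapted metric. A \emph{model function} $F$ on $Y$ is a sum with one term
$\pm y^2/2$ for each line and one term $\pm\rho^2/2$ for each cone. The
\emph{radial function} is $R=|dF|$; its square is the sum of all the $y^2$ and
$\rho^2$.

By the definition of an adapted metric, every $x\in\ol M\sm M$ is the center of a
\emph{chart}. This is a stratified identification of a neighborhood of $x$ in
$\ol M$ with a neighborhood of the vertex in $\R^m\times c(\ol N)$, where $c$
denotes the topological cone. It maps the part in $M$ quasi-isometrically onto a
set $\{R<R_0\}$ of the model $Y=\R^m\times C(N)$. We take $R_0\le1$. The
codimension of the stratum through $x$ is $n-m=\dim N+1$. For $x\in M$, use an
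ordinary chart with $Y=\R^n$.

A \emph{cut-off function} of a chart is a function $\zeta=h(R)$, where
$h:[0,\infty)\to[0,1]$ is smooth, equals $1$ near $0$, and is supported in
$[0,R_0)$. Its differential is bounded, and its support is closed both in $M$ and
in $Y$. Since $\ol M$ is compact, there are finitely many charts, with models
$Y_i$ and cut-off functions $\zeta_i$, such that every point of $\ol M$ has a
neighborhood on which some $\zeta_i$ equals $1$.

By induction on $n$, these charts show that $M$ has finite volume and finitely
many components, each of them totally bounded. So the componentwise metric
completion $\widehat M$ is compact. Any two adapted metrics on $M$ are
quasi-isometric, and hence have the same Betti numbers.

\subsection{Relatively Morse functions}\label{ss:rel-Morse}

For $f\in C^\infty(M)$, a point $x\in\widehat M$ is \emph{rel-critical} if
$\liminf_{y\to x}|df(y)|=0$. These points form a closed set $\Crit(f)$.

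\begin{defn}[{\cite[Definitions~4.1 and~4.6]{AC}}]
The function $f$ is \emph{rel-Morse} if $f$, $|df|$ and $|\Hess f|$ are bounded
for some adapted metric, and the following holds at each $x\in\Crit(f)$. A
neighborhood of $x$ in $\widehat M$ is identified with a neighborhood of the
vertex in a product $\R^{m_+}\times\R^{m_-}\times c(L_+)\times c(L_-)$. The part
in $M$ corresponds quasi-isometrically to a set $\{R<R_0\}$ of a model
\[
Y_x=\R^{m_+}\times\R^{m_-}\times M_+\times M_-,
\]
where $M_\pm$ is a point or a cone $C(N_\pm)$. Up to an additive constant, $f$
corresponds to the model function $F_x$ with sign $\pm$ on $\R^{m_\pm}\times M_\pm$.
\end{defn}

These charts have cut-off functions as before. Since $|dF_x|=R$, the rel-critical
points are isolated, so $\Crit(f)$ is finite.

For a link $N$, call a degree $q$ \emph{low} if $q<\frac12\dim N$, or if
$q=\frac12\dim N$ and the i.b.c.\ is the maximum one. Call it \emph{high}
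otherwise. Put
\[
P_+(N)=\sum_{q\text{ low}}\beta^q(N)\,t^q,\qquad
P_-(N)=\sum_{q\text{ high}}\beta^q(N)\,t^{q+1}.
\]

\begin{defn}\label{d:nu}
Let $\nu^r=\sum_{x\in\Crit(f)}\nu_x^r$, where
\[
\sum_r\nu_x^r\,t^r=t^{m_-}P_+(N_+)\,P_-(N_-),
\]
and a factor $P_\pm(N_\pm)$ is omitted if $M_\pm$ is a point.
\end{defn}

This is \cite[Definition~4.8]{AC} written with polynomials. (In the lower bound
for $r_-$ given there, $n_+$ is a misprint for $n_-$.)

\section{Preliminaries on Hilbert complexes}\label{s:Hilbert}

Let $X$ be a Riemannian manifold and $\phi\in C^\infty(X)$. Witten's differential
$d_\phi=d+d\phi\wedge$ has formal adjoint $\delta_\phi=\delta+\iota_{\nabla\phi}$.
Let $\bd=\bd_\phi$ be the chosen i.b.c.\ of $d_\phi$. In the minimum case, $\bd$
is the closure of $d_\phi$ on $\Omega_0(X)$. In the maximum case, $\bd^*$ is the
closure of $\delta_\phi$ on $\Omega_0(X)$. The Laplacian
$\D=\bd\bd^*+\bd^*\bd$ is the self-adjoint operator of the quadratic form
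\[
Q(u)=\|\bd u\|^2+\|\bd^*u\|^2,\qquad u\in W=\DD(\bd)\cap\DD(\bd^*).
\]
Let $E(X,\phi;\lambda)=\bigoplus_rE^r(X,\phi;\lambda)$ be its spectral subspace
for $[0,\lambda]$, and let $\fN(X,\phi;\lambda)\le\infty$ be its dimension. We
recall some general facts; see \cite[Section~2]{BL}.

The spectral projections of $\D$ commute with $\bd$ and $\bd^*$. For $\Lambda>0$,
the operator $K=\bd^*\D^{-1}$ on $E(X,\phi;\Lambda)^\perp$ takes values in
$\DD(\bd)$, and
\begin{equation}\label{homotopy}
\|K\|\le\Lambda^{-1/2},\qquad w=\bd Kw+K\bd w
\quad\text{for }w\in\DD(\bd)\cap E(X,\phi;\Lambda)^\perp.
\end{equation}
So $E(X,\phi;\Lambda)$ is a subcomplex with the same cohomology as $\bd$.

If the spectrum is discrete, then $L^2\Omega(X)$ is an orthogonal sum of
\emph{blocks} of two kinds, invariant under $\bd$ and $\bd^*$. A block of the
first kind is spanned by a homogeneous harmonic form. A block of the second kind
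is spanned by orthonormal homogeneous forms $e,e'$ with $\bd e=\mu e'$ and
$\bd^*e'=\mu e$, where $\mu>0$; on it, $\D=\mu^2$.

For any closed densely defined operator $T$, the operators $T^*T$ and $TT^*$ are
unitarily equivalent on the orthogonal complements of their kernels.

Finally, we use the \emph{product formula} \cite[Lemma~3.6]{BL}: the minimum
(maximum) i.b.c.\ of a product of two elliptic complexes is the tensor product of
their minimum (maximum) i.b.c. In particular, if $(X',\phi')$ and $(X'',\phi'')$
have discrete spectra, then the products of their eigenforms give an orthonormal
eigenbasis for $(X'\times X'',\phi'+\phi'')$, and the eigenvalues add.

\section{Transfer of low eigenforms}

Consider two pairs $(X,\phi)$ and $(X',\phi')$ as above, with i.b.c.\ $\bd$ and
$\bd'$. Let $U$ be identified with an open subset of both $X$ and $X'$, so that
the two metrics are quasi-isometric on $U$. Let $\zeta:U\to[0,1]$ be a smooth
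function with bounded differential, whose support is closed in both $X$ and $X'$.
Forms multiplied by $\zeta$ are extended by zero. Suppose that
$\omega=d\phi'-d\phi$ is bounded on $U$, and put $B=1+\sup_U|\omega|$.

\begin{lem}\label{l:transfer}
Let $\Lambda>0$ and $u\in\DD(\bd)\cap\DD(\bd^*)$. If $\zeta u$ is orthogonal to
$E(X',\phi';\Lambda)$ in $L^2\Omega(X')$, then
\[
\|\zeta u\|^2\le C\Lambda^{-1/2}\,\|u\|\,\bigl(Q(u)^{1/2}+B\|u\|\bigr).
\]
Here the norms and $Q$ are those of $(X,\phi)$, and $C$ depends only on $\dim U$,
the quasi-isometry constant and $\sup|d\zeta|$.
\end{lem}

\begin{proof}
Multiplication by $\zeta$ maps $\DD(\bd)$ to $\DD(\bd')$ and $\DD(\bd')$ to
$\DD(\bd)$, with
\begin{equation}\label{Leibniz}
\begin{aligned}
\bd'(\zeta u)&=\zeta\,\bd u+(d\zeta+\zeta\omega)\wedge u,\\
\bd(\zeta a)&=\zeta\,\bd'a+(d\zeta-\zeta\omega)\wedge a.
\end{aligned}
\end{equation}
In the maximum case this is the Leibniz rule for distributions. In the minimum
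case it follows by approximation, since $\zeta$ maps $\Omega_0(X)$ and
$\Omega_0(X')$ into $\Omega_0(U)$.

By \eqref{homotopy} on $X'$ and the first line of \eqref{Leibniz}, we have
$\zeta u=\bd'a+a'$, where
\[
\|a\|_{X'}\le C\Lambda^{-1/2}\|u\|,\qquad
\|a'\|_{X'}\le C\Lambda^{-1/2}\bigl(\|\bd u\|+B\|u\|\bigr).
\]
Multiply this identity by $\zeta$, use the second line of \eqref{Leibniz}, and
take the scalar product with $u$ on $X$. This gives
\[
\|\zeta u\|^2=\langle\zeta a,\bd^*u\rangle
-\langle(d\zeta-\zeta\omega)\wedge a,u\rangle+\langle\zeta a',u\rangle.
\]
Now apply the Cauchy--Schwarz inequality to each term.
\end{proof}

\section{The Witten complex of a cone}\label{s:cone}

\begin{prop}\label{p:cone}
Let $N$ be a Riemannian manifold of dimension $n-1$ such that
$\fN(N,0;\lambda)\le C(1+\lambda)^{(n-1)/2}$ for all $\lambda\ge0$. Let $Y=C(N)$
and $\phi=\pm\rho^2/2$. Then $\fN(Y,\phi;\lambda)\le C(1+\lambda)^n$, and the
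Poincar\'e polynomial of $\ker\D$ is $P_\pm(N)$.
\end{prop}

This section proves the proposition. A tilde marks the operators of $N$.

\subsection{Separation of variables}

Put $\kappa_q=\frac12\dim N-q$. Write the forms on $Y$ as
$\sum_q\rho^{-\kappa_q}(u_q+d\rho\wedge v_q)$, where $u_q(\rho)$ and $v_q(\rho)$
are $q$-forms on $N$. This identifies $L^2\Omega(Y)$ isometrically with the space
of pairs $(u,v)$ in $L^2(\R_+,d\rho;L^2\Omega(N))$. Let
\[
A_\kappa=\frac d{d\rho}-\frac\kappa\rho\pm\rho,\qquad
A_\kappa^\dagger=-\frac d{d\rho}-\frac\kappa\rho\pm\rho.
\]
Taking $\kappa=\kappa_q$ on the components of degree $q$, we get
\begin{equation}\label{separated}
\begin{aligned}
d_\phi(u,v)&=\bigl(\rho^{-1}\tilde du,\ A_\kappa u-\rho^{-1}\tilde dv\bigr),\\
\delta_\phi(u,v)&=\bigl(\rho^{-1}\tilde\delta u+A_\kappa^\dagger v,\
-\rho^{-1}\tilde\delta v\bigr).
\end{aligned}
\end{equation}

For a block $V$ of $N$, let $\Pi_V$ be the orthogonal projection to $V$, applied
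to $u(\rho)$ and $v(\rho)$ for every $\rho$. Since $V$ is finite-dimensional and
$\Omega_0(N)$ is dense, $\Pi_V$ maps $\Omega_0(Y)$ onto
$\GG_V=(C_0^\infty(\R_+)\otimes V)^2$.

Let $\partial$ be $d_\phi$ in the minimum case and $\delta_\phi$ in the maximum
case, with domain $\Omega_0(Y)$. The elements of $V$ are limits of forms in
$\Omega_0(N)$ in the graph norm of $\tilde d$ in the first case, and of
$\tilde\delta$ in the second. So \eqref{separated} shows that
$\GG_V\subset\DD(\ol\partial)$, and that $\ol\partial\,\Pi_V=\Pi_V\partial$ on
$\Omega_0(Y)$. Hence every $\Pi_V$ reduces $\ol\partial$, and $\GG_V$ is a core of
the corresponding summand. Taking adjoints in the maximum case, we conclude that
$\bd$ is the orthogonal sum of the chosen i.b.c.\ of the ordinary differential
complexes $(\GG_V,d_\phi)$.

\subsection{Two remarks on the half line}

Put $H(u)=\|u'\|^2+\|\rho u\|^2$. For $u\in C_0^\infty(\R_+)$, integration by
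parts gives
\begin{equation}\label{norm A}
\|A_\kappa u\|^2=H(u)+\kappa(\kappa-1)\|u/\rho\|^2\mp(2\kappa+1)\|u\|^2.
\end{equation}
This also applies to $-A_\kappa^\dagger$, which is $A_{-\kappa}$ with the opposite
choice of sign. In both cases, the coefficient of $\|u\|^2$ has modulus at most
$n$ when $\kappa=\kappa_q$. The harmonic oscillator on $\R$ has eigenvalues
$2k+1$, $k\ge0$. So, by the min-max principle, a closed form with core
$C_0^\infty(\R_+)$ that is $\ge c_1H+c_2\|\cdot\|^2$, with $c_1>0$, has discrete
spectrum, and its $k$th eigenvalue is at least $c_1(2k+1)+c_2$.

Next, take a smooth $h:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Let $\eta_j(\rho)=(1-h(j\rho))\,h(\rho/j)$. Then $\eta_j\to1$ and
$\rho\eta_j'\to0$, pointwise and boundedly. If $u,A_\kappa u\in L^2$ and
$\|\eta_j'u\|\to0$, then $\eta_ju\to u$ in the graph norm of $A_\kappa$. Each
$\eta_ju$ is an $H^1$ function with compact support, so it can in turn be
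approximated by elements of $C_0^\infty(\R_+)$.

\subsection{Complexes of length one}

A harmonic form of degree $q$ on $N$ gives the complex $A_\kappa:L^2\to L^2$, in
degrees $q$ and $q+1$, with $\kappa=\kappa_q\in\frac12\Z$. Let $\bA$ be its chosen
i.b.c.

If $\kappa\ne0$, the minimum and maximum extensions agree. By taking adjoints, it
is enough to check this for $\kappa\le-\frac12$. Let $u,A_\kappa u\in L^2$. Then
$(\rho^{-\kappa}u)'=\rho^{-\kappa}w$ for some $w\in L^2(0,1)$. So $\rho^{-\kappa}u$
has a limit at $0$, which vanishes because $\rho^\kappa\notin L^2(0,1)$. Hence
$|u(\rho)|\le\int_0^\rho|w|=o(\rho^{1/2})$ as $\rho\to0$. This gives
$\|\eta_j'u\|\to0$, as required.

Thus, if $q$ is high, then $\kappa\le0$ and $\bA$ is the minimum extension of
$A_\kappa$. If $q$ is low, then $\kappa\ge0$ and $\bA^*$ is the minimum extension
of $A_\kappa^\dagger$. By \eqref{norm A}, the form of $\bA^*\bA$ in the first
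case, and of $\bA\bA^*$ in the second, is $\ge H-n\|\cdot\|^2$ on its core
$C_0^\infty(\R_+)$. These two operators have the same nonzero spectrum and kernels
of dimension at most one. So this complex has at most $C(1+\lambda)$ eigenvalues
in $[0,\lambda]$.

The solutions of $A_\kappa u=0$ and $A_\kappa^\dagger v=0$ are the multiples of
\[
u_0=\rho^\kappa e^{\mp\rho^2/2},\qquad v_0=\rho^{-\kappa}e^{\pm\rho^2/2}.
\]
For the upper sign, $v_0\notin L^2$, and $u_0\in\DD(\bA)$ when $q$ is low. When
$q$ is high, $u_0\notin\DD(\bA)$. Indeed, $u_0\notin L^2$ if $\kappa<0$; and, if
$\kappa=0$, the elements of the minimum domain vanish at $0$ by \eqref{norm A}.
In the same way, for the lower sign, $u_0\notin L^2$, and $v_0\in\DD(\bA^*)$
exactly when $q$ is high. So the complexes of length one contribute $P_\pm(N)$ to
the kernel.

\subsection{Complexes of length two}

A block $\{e,e'\}$ of $N$, with $\deg e=q$ and $\kappa=\kappa_q$, gives the
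complex $L^2\xrightarrow{d_0}L^2\oplus L^2\xrightarrow{d_1}L^2$, where
\[
d_0u=(\mu u/\rho,\ A_\kappa u),\qquad d_1(v,w)=A_{\kappa-1}v-\mu w/\rho.
\]
The formal adjoint of $d_1$ is $\delta_1z=(A_{\kappa-1}^\dagger z,-\mu z/\rho)$.
If $u$ is in the maximum domain of $d_0$, then $u/\rho\in L^2$. So
$\eta_j'u=(\rho\eta_j')(u/\rho)\to0$, and $C_0^\infty(\R_+)$ is a core of that
domain. The same holds for $\delta_1$. Thus, for either i.b.c., $\bd_0$ and
$\bd_1^*$ are the maximum extensions of $d_0$ and $\delta_1$, and have core
$C_0^\infty(\R_+)$. Both are clearly injective.

There are no harmonic elements in the middle degree either. Indeed, if
$\bd_1(v,w)=0$, then $A_\kappa(\rho v)=\rho A_{\kappa-1}v=\mu w$, and therefore
\[
\bd_0(\eta_j\rho v/\mu)=(\eta_jv,\ \eta_jw+\rho\eta_j'v/\mu)\longrightarrow(v,w).
\]
It follows that the Laplacian of this complex is unitarily equivalent to two
copies of $\bd_0^*\bd_0\oplus\bd_1\bd_1^*$, and has zero kernel.

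Since $N$ has discrete spectrum, there is some $\theta\in(0,1]$ with
$\theta\le\mu^2$ for all blocks of the second kind. Use \eqref{norm A}, together
with $\kappa(\kappa-1)\ge-\frac14$ and $\rho^2+\mu^2\rho^{-2}\ge2\mu$. For
$u\in C_0^\infty(\R_+)$, we get
\begin{align*}
\|d_0u\|^2&\ge\theta\|A_\kappa u\|^2+\mu^2\|u/\rho\|^2\\
&\ge\theta H(u)+\tfrac34\mu^2\|u/\rho\|^2-n\|u\|^2
\ge\tfrac\theta2H(u)+(\theta\mu-n)\|u\|^2.
\end{align*}
The same bound holds for $\delta_1$. So the $k$th eigenvalues of $\bd_0^*\bd_0$
and $\bd_1\bd_1^*$ are at least $\theta(k+\mu)-n$.

Consequently, only the blocks with $\mu\le(\lambda+n)/\theta$ give eigenvalues in
$[0,\lambda]$, and each gives at most $C(1+\lambda)$ of them. By the hypothesis on
$N$, there are at most $C(1+\lambda)^{n-1}$ such blocks. Adding the finitely many
complexes of length one, we obtain Proposition~\ref{p:cone}.\qed

\section{The local models}\label{s:model}

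\begin{cor}\label{c:model}
Let $Y$ be a model of dimension $n$ with a model function $F$. Assume that each
link $N$ satisfies $\fN(N,0;\lambda)\le C(1+\lambda)^{\dim N/2}$. For $s>0$, let
$\HH_s$ be the kernel of the Laplacian of $(Y,sF)$. Then:
\begin{itemize}
\item[(i)] $\fN(Y,sF;\lambda)\le C(1+\lambda/s)^n$;
\item[(ii)] $E(Y,sF;cs)=\HH_s$ for some $c>0$ independent of $s$;
\item[(iii)] given $R_1>0$, we have $\int_{R>R_1}|v|^2\le\frac12\|v\|^2$ for all
$v\in\HH_s$ if $s$ is large enough; and
\item[(iv)] $\dim\HH_s^r=\nu_x^r$ if $(Y,F)=(Y_x,F_x)$.
\end{itemize}
\end{cor}

\begin{proof}
On a line with the function $\pm y^2/2$, the i.b.c.\ is unique. Its Laplacian is
$-d^2/dy^2+y^2\mp1$ in degree $0$ and $-d^2/dy^2+y^2\pm1$ in degree $1$. So it has
at most $C(1+\lambda)$ eigenvalues in $[0,\lambda]$. Its kernel is a line, in
degree $0$ for the upper sign and in degree $1$ for the lower sign. With
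Proposition~\ref{p:cone} and the product formula, this gives (i), (ii) and (iv)
for $s=1$.

Let $T$ be the dilation of $Y$ that multiplies every $y$ and $\rho$ by $\sqrt s$.
It multiplies both the metric and $F$ by $s$. On each degree, $T^*$ is therefore a
constant multiple of a unitary operator, and it conjugates $s$ times the Laplacian
of $(Y,F)$ to the Laplacian of $(Y,sF)$. This gives (i), (ii) and (iv) for all
$s$. For homogeneous $v\in\HH_1$, the proportion of the mass of $T^*v$ in
$\{R>R_1\}$ is that of $v$ in $\{R>\sqrt s\,R_1\}$. This tends to zero uniformly
in $v$ because $\dim\HH_1<\infty$, which proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{t:spectrum}}

We show by induction on $n$ that
\begin{equation}\label{Weyl}
\fN(M,0;\lambda)\le C(1+\lambda)^{n/2}\qquad(\lambda\ge0).
\end{equation}
This implies (i). It also gives $k+1\le C(1+\lambda_k)^{n/2}$, and hence (ii).

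If $n=0$, then $M$ is finite and \eqref{Weyl} is clear. For $n\ge1$, take the
finite family $(Y_i,\zeta_i)$ of Section~\ref{ss:charts}, and let $F_i=R^2/2$ on
$Y_i$. By induction, Corollary~\ref{c:model} applies to each $Y_i$. We can assume
that $\lambda\ge1$. Put $s=\sqrt\lambda$ and $\Lambda=L\lambda$, where $L$ is a
constant to be chosen.

Let $u\in E(M,0;\lambda)$ satisfy $\zeta_iu\perp E(Y_i,sF_i;\Lambda)$ for all $i$.
We have $Q(u)\le\lambda\|u\|^2$, and $|d(sF_i)|\le s$ on the $i$th chart. Thus
Lemma~\ref{l:transfer} gives
\[
\|u\|^2\le\sum_i\|\zeta_iu\|^2\le C\Lambda^{-1/2}\sqrt\lambda\,\|u\|^2
=CL^{-1/2}\|u\|^2,
\]
with $C$ independent of $L$. Fixing $L>C^2$, we get $u=0$. So $E(M,0;\lambda)$
injects linearly into $\bigoplus_iE(Y_i,sF_i;\Lambda)$. By
Corollary~\ref{c:model}(i), its dimension is at most $C(1+L\sqrt\lambda)^n$, which
proves \eqref{Weyl}.\qed

\section{Proof of Theorem~\ref{t:Morse}}

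\subsection{The estimate away from the rel-critical points}\label{ss:cross}

Let $\bd$ be the chosen i.b.c.\ of $d$ on $M$. Let $Q_s$ and $\D_s$ be the
quadratic form and Laplacian of $(M,sf)$. Since $|df|$ is bounded, we have
$\bd_{sf}=\bd+s\,df\wedge$ and $\bd_{sf}^*=\bd^*+s\,\iota_{\nabla f}$. So all the
forms $Q_s$ have the same domain $W$, and
\begin{gather}
Q_s(u)=Q_0(u)+2s\,b(u)+s^2\bigl\||df|\,u\bigr\|^2,\label{Q_s}\\
b(u)=\langle\iota_{\nabla f}\bd u,u\rangle
+\langle\iota_{\nabla f}u,\bd^*u\rangle.\notag
\end{gather}

\begin{prop}\label{p:cross}
Under any of the conditions {\rm(a)--(c)}, we have $|b(u)|\le C\|u\|^2$ for all
$u\in W$.
\end{prop}

\begin{proof}
Condition (a) implies (b), which is treated in Appendix~\ref{a:flow}. Assume (c).
As differential operators, $\D_s=\D_0+s\bH+s^2|df|^2$, where $\bH$ is a bundle
endomorphism with $|\bH|\le C|\Hess f|$ \cite[Lemma~9.17]{Roe}. For
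$u\in\DD(\D_0)=\DD(\D_s)$, take the scalar product of this identity with $u$ and
compare with \eqref{Q_s}. We get $2b(u)=\langle\bH u,u\rangle$. This extends to
$W$ because $\DD(\D_0)$ is a core of $Q_0$.
\end{proof}

Conversely, the bound on $b$ makes $Q_s-Q_0$ a bounded form, and so it implies
(c). This proves the implication (b)$\Rightarrow$(c) stated in the introduction.

Choose disjoint charts at the rel-critical points, and let $\zeta$ be the sum of
their cut-off functions. By the compactness of $\widehat M$, the function $|df|$
is bounded away from zero on $\{\zeta\ne1\}$. So \eqref{Q_s} and
Proposition~\ref{p:cross} give
\begin{equation}\label{away}
\int_{\zeta\ne1}|u|^2\le Cs^{-2}\bigl(Q_s(u)+s\|u\|^2\bigr)
\qquad(u\in W,\ s>0).
\end{equation}

\subsection{The number of small eigenvalues}

Let $(Y,F)$ be the disjoint union of the pairs $(Y_x,F_x)$ for $x\in\Crit(f)$, and
let $\HH_s$ be the kernel of the Laplacian of $(Y,sF)$. By \eqref{Weyl} for the
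links, Corollary~\ref{c:model} applies to every $Y_x$. In particular,
$\dim\HH_s^r=\nu^r$. Since $df=dF$ on the charts, Lemma~\ref{l:transfer} holds
between $(M,sf)$ and $(Y,sF)$ in both directions, with $B=1$.

\begin{lem}\label{l:count}
There is some $\Lambda>0$ such that $\dim E^r(M,sf;\Lambda)=\nu^r$ for all $r$ and
all large enough $s$.
\end{lem}

\begin{proof}
Let $v\in\HH_s^r$ satisfy $\zeta v\perp E^r(M,sf;\Lambda)$ on $M$. For large $s$,
Corollary~\ref{c:model}(iii) and Lemma~\ref{l:transfer} give
\[
\tfrac12\|v\|^2\le\|\zeta v\|^2\le C\Lambda^{-1/2}\|v\|^2.
\]
Fix $\Lambda>4C^2$. Then $v=0$, and therefore $\dim E^r(M,sf;\Lambda)\ge\nu^r$.

Now let $u\in E^r(M,sf;\Lambda)$ satisfy $\zeta u\perp\HH_s^r$ on $Y$. By
Corollary~\ref{c:model}(ii), $\zeta u$ is orthogonal to $E(Y,sF;cs)$. Since
$Q_s(u)\le\Lambda\|u\|^2$, Lemma~\ref{l:transfer} and \eqref{away} give
\[
\|u\|^2\le\|\zeta u\|^2+\int_{\zeta\ne1}|u|^2
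\le C\Bigl(\frac{1+\sqrt\Lambda}{\sqrt s}+\frac{\Lambda+s}{s^2}\Bigr)\|u\|^2.
\]
So $u=0$ for large $s$, and therefore $\dim E^r(M,sf;\Lambda)\le\nu^r$.
\end{proof}

\subsection{The inequalities}

Since $f$ is bounded, multiplication by $e^{sf}$ is an isomorphism from the
complex $\bd_{sf}$ to the complex $\bd$. By \eqref{homotopy} and
Lemma~\ref{l:count}, for large $s$, $E(M,sf;\Lambda)$ is thus a complex with
dimensions $\nu^r$ and Betti numbers $\beta^r$. Let $\ell_r$ be the rank of its
differential on degree $r$, with $\ell_{-1}=0$. Then
$\nu^r=\beta^r+\ell_r+\ell_{r-1}$, and hence
\[
\sum_{r=0}^k(-1)^{k-r}(\nu^r-\beta^r)=\ell_k\ge0.
\]
Equality holds for $k=n$, since $\ell_n=0$. This proves
Theorem~\ref{t:Morse}.\qed

\section{Counterexamples in codimension one and two}\label{s:examples}

\begin{ex}
Let $M=(0,1)\subset[0,1]$, with the adapted metric $dy^2$, and let $f(y)=y$. Then
$|df|=1$ and $\Hess f=0$. So $f$ is rel-Morse with no rel-critical points, and
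$\nu^0=\nu^1=0$. However, $\chi_{\max}=1$ and $\chi_{\min}=-1$.

The failure of (c) is easy to see here. On functions, $\D_{s,\max}$ has the
boundary condition $u'+su=0$ at both ends, which depends on $s$. Correspondingly,
$b(u)=\frac12(u(1)^2-u(0)^2)$ is not bounded by a multiple of $\|u\|^2$.
\end{ex}

\begin{ex}
Let $M=(0,\pi)\times(\R/4\pi\Z)$, with
\[
g=d\rho^2+\sin^2\!\rho\;d\vartheta^2,\qquad f=\sin\rho\,\cos\vartheta.
\]
This is the regular stratum of the suspension of a circle, a pseudomanifold with
two isolated singular points, and $g$ is adapted. Locally, $M$ is the unit sphere
of $\R^3$ and $f$ is a linear coordinate. Hence $|df|^2=1-f^2$ and $\Hess f=-fg$.

At the two singular points, $|df|$ tends to $1$, so they are not rel-critical. The
rel-critical points are the four points with $\rho=\pi/2$ and $\vartheta\in\pi\Z$.
Two are nondegenerate minima and two are nondegenerate maxima. By the Morse lemma,
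$f$ is rel-Morse, and $(\nu^0,\nu^1,\nu^2)=(2,0,2)$. The inequality
$\beta^1-\beta^0\le\nu^1-\nu^0$ would give $\beta^0\ge2$. This is false for either
i.b.c., since $M$ is connected.
\end{ex}

In both examples, gradient lines run into the singular strata in finite time.

\appendix

\section{Proofs about gradient lines}\label{a:flow}

We prove Proposition~\ref{p:cross} under condition (b). The idea is to
differentiate Cartan's homotopy formula along the gradient flow. The points whose
trajectories leave $M$ are too few to affect that formula.

Let $\Sigma\subset\ol M$ be the union of the strata of codimension $\ge3$.

\begin{lem}\label{l:sigma}
There is a locally Lipschitz function $\sigma:M\to(0,1]$ that tends to $0$ at
every point of $\Sigma$, and satisfies $|d\sigma|\le C$ and
$\vol\{\sigma<\epsilon\}\le C\epsilon^3$ for all $\epsilon>0$.
\end{lem}

\begin{proof}
We use induction on $n$. Consider the $i$th chart of Section~\ref{ss:charts}, and
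let $k$ be the codimension of the stratum through its center. On this chart, let
$\sigma_i=1$ if $k\le2$, and $\sigma_i=\rho$ if $k=3$. If $k\ge4$, let
$\sigma_i=\rho\,\sigma_N$, where $\sigma_N$ is the function given by induction on
the link. In each case, $|d\sigma_i|$ is bounded, and $\sigma_i$ tends to $0$ at
the points of $\Sigma$ in the chart. The volume bound is clear for $k\le3$. For
$k\ge4$,
\[
\vol\{\sigma_i<\epsilon\}\le C\int_0^1\rho^{k-1}(\epsilon/\rho)^3\,d\rho
\le C\epsilon^3.
\]
The function $\zeta_i\sigma_i+1-\zeta_i$ is at least $\sigma_i$ on the chart, and
it extends by $1$ to $M$. Take $\sigma=\min_i(\zeta_i\sigma_i+1-\zeta_i)$.
\end{proof}

Let $\Phi_t$ be the local flow of $\nabla f$. For $t\in[0,1]$, let $M_t$ be the
open set where it is defined. Since $\Hess f$ is bounded, Gronwall's inequality
shows that $\Phi_t$ changes the lengths of tangent vectors by factors between
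$e^{-Ct}$ and $e^{Ct}$. Therefore
\begin{equation}\label{flow}
\|\Phi_t^*u\|_{L^2(M_t)}\le e^{Ct}\|u\|,\qquad
\vol\Phi_t^{-1}(S)\le C\vol S
\end{equation}
for $u\in L^2\Omega(M)$ and measurable $S\subset M$. Put $G=M_1$.

\begin{lem}\label{l:removable}
Under condition {\rm(b)}, the set $M\sm G$ has measure zero. If $w$ is a smooth
form on $G$ with $w,dw\in L^2$, then $w\in\DD(d_{\max})$ on $M$, and
$d_{\max}w=dw$.
\end{lem}

\begin{proof}
Define
\[
\tau(y)=\inf\{\,\sigma(\Phi_t(y))\mid 0\le t\le1,\ y\in M_t\,\}.
\]
This function is upper semicontinuous. On $G$, it is positive and locally
Lipschitz, with $|d\tau|\le C$. If $y\notin G$, its trajectory leaves every
compact subset of $M$ within time $1$. So it accumulates at a point of
$\ol M\sm M$, which lies in $\Sigma$ by (b). Hence $\tau(y)=0$.

For $0<\epsilon<1$, let $Z_\epsilon=\{\tau<2\epsilon\}$. The rate of change of
$\sigma$ along the trajectories is bounded. Thus every $y\in Z_\epsilon$ satisfies
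$\sigma(\Phi_{j\epsilon}(y))<C\epsilon$ for some integer $j\in[0,1/\epsilon]$. By
\eqref{flow} and Lemma~\ref{l:sigma},
\[
\vol Z_\epsilon\le C(1+1/\epsilon)\,\epsilon^3\le C\epsilon^2.
\]
In particular, $M\sm G$ has measure zero.

The function $\psi_\epsilon=\min\{1,\max\{0,\tau/\epsilon-1\}\}$ vanishes on a
neighborhood of $M\sm G$ and equals $1$ outside $Z_\epsilon$. It is locally
Lipschitz, with $|d\psi_\epsilon|\le C/\epsilon$. For $v\in\Omega_0(M)$, the form
$\psi_\epsilon v$ has compact support in $G$, so
\[
\langle\psi_\epsilon\,dw,v\rangle
=\langle\psi_\epsilon w,\delta v\rangle-\langle d\psi_\epsilon\wedge w,v\rangle.
\]
The modulus of the last term is at most
\[
C\epsilon^{-1}\sup|v|\,(\vol Z_\epsilon)^{1/2}\,\|w\|_{L^2(Z_\epsilon)}
\le C\sup|v|\,\|w\|_{L^2(Z_\epsilon)},
\]
which tends to zero with $\epsilon$. Hence
$\langle dw,v\rangle=\langle w,\delta v\rangle$.
\end{proof}

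\begin{proof}[Proof of Proposition~\ref{p:cross} under condition {\rm(b)}]
Consider first the maximum i.b.c. The space $\bigcap_j\DD(\D_0^j)$ is a core of
$Q_0$, and it consists of smooth forms by elliptic regularity. So we can assume
that $u\in W$ is smooth. For $0<t\le1$, put
\[
K_t=\int_0^t\iota_{\nabla f}\,\Phi_r^*\,dr.
\]
This takes forms on $M$ to forms on $G$, and it is bounded in $L^2$ by
\eqref{flow}. Cartan's formula gives $\Phi_t^*u-u=dK_tu+K_tdu$ on $G$. By
Lemma~\ref{l:removable}, $K_tu\in\DD(d_{\max})$. We can therefore take the scalar
product with $u$ and move $d$ to the other side:
\[
\langle K_tu,\bd^*u\rangle+\langle K_t\bd u,u\rangle
=\langle\Phi_t^*u-u,u\rangle\le(e^{Ct}-1)\|u\|^2.
\]
As $t\to0$, we have $\Phi_t^*\to1$ strongly in $L^2$. Indeed, this holds on
$\Omega_0(M)$ by dominated convergence, and the norms are bounded by \eqref{flow}.
So $t^{-1}K_t\to\iota_{\nabla f}$ strongly. Dividing by $t$ and letting $t\to0$,
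we get $b(u)\le C\|u\|^2$. Replacing $f$ by $-f$ preserves (b) and changes the
sign of $b$. Hence $|b(u)|\le C\|u\|^2$.

The same argument applies to forms with values in the flat orientation line bundle
of $M$. The Hodge star operator maps ordinary forms isometrically onto these
twisted forms. Up to signs, it carries $d_{\min}$ and $d_{\min}^*$ to $d_{\max}^*$
and $d_{\max}$, and it takes $Q_s$ for the minimum i.b.c.\ to $Q_{-s}$ for the
maximum one. By \eqref{Q_s}, it takes $b$ to $-b$. This proves the bound for the
minimum i.b.c.
\end{proof}

\end{document}
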